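\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,esint,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\R^{1+n}_+}
\newcommand{\D}{\mathcal D}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Av}{\mathsf A}
\newcommand{\Wh}[1]{\boldsymbol{#1}^{\mathrm w}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title{Sharp tent space estimates for singular operators on the half-space}
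\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters for which the singular operators of Auscher, Hou, Lorist and Ros\'en are bounded on the weighted tent spaces $T^{p,q,r}_\beta$, where $0<p,q\le\infty$ and $1<r<\infty$. Their decay condition contains the sum of two losses. We replace the sum by the maximum and prove that the resulting conditions are necessary, endpoints included. The key point is that, for an operator of finite range, bounds on $T^{p,p,r}$ and $T^{q,q,r}$ imply a bound on $T^{p,q,r}$ with a logarithmic loss. As applications, we enlarge the range for elliptic maximal regularity, prove two conjectures on non-autonomous parabolic operators, and show that the almost diagonal conditions of Frazier and Jawerth are sharp in the remaining case $q<\min\{1,p\}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much off-diagonal decay an operator on the half-space needs in order to be bounded on a weighted tent space. Tent spaces go back to \cite{CMS85}, and the scale $T^{p,q,r}_\beta$ with Whitney averages was developed in \cite{Hua16,Haa26}. For $q=r=2$, singular integrals with operator-valued kernels were treated in \cite{AKMP12,AH25}, and the solution operators of non-autonomous parabolic equations in \cite{Hou25}.

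The most general result known to us, and our starting point, is due to Auscher, Hou, Lorist and Ros\'en \cite[Theorem~4.11]{AHLR26}. It concerns \emph{singular operators of type} $(\kappa,m,r,\bs u,\bs v,M)$. These are locally $L^r$-bounded operators of order $\kappa$ and homogeneity $m$, with off-diagonal decay of order $M$ from $L^{u_t}_tL^{u_x}_x$ to $L^{v_t}_tL^{v_x}_x$. Write $[p,q]=\frac1p-\frac1q$ and
\[
\gamma_-(\rho):=\tfrac nm[\rho,u_x]_+,\qquad \gamma_+(\rho):=\tfrac nm[v_x,\rho]_+ .
\]
Their theorem says that such an operator maps $T^{p,q,r}_\beta$ to $T^{p,q,r}_{\beta+\kappa}$ provided that
\begin{gather}
\max\{u_t,u_x\}\le r\le\min\{v_t,v_x\},\tag{r}\label{r}\\
M+[u_t,v_t]-\kappa>\gamma_-(\min\{p,q\})+\gamma_+(\max\{p,q\}),\tag{d}\label{d}\\
\beta>-[u_t,q]+\gamma_-(\min\{p,q\}),\tag{l}\label{l}\\
\beta<[q,v_t]-\kappa-\gamma_+(\max\{p,q\}).\tag{u}\label{u}
\end{gather}
Condition \eqref{u} is not needed for causal operators, nor \eqref{l} for anti-causal ones. These conditions are described as best possible in \cite[Remark~4.13]{AHLR26}. We shall see that \eqref{d} is not: the two losses never have to be paid together, and it suffices that
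\begin{equation}
M+[u_t,v_t]-\kappa>\max\bigl\{\gamma_-(\min\{p,q\}),\,\gamma_+(\max\{p,q\})\bigr\}.\tag{d$^*$}\label{ds}
\end{equation}

The sum in \eqref{d} arises because form domination applies one model operator to the function and another to the dual function, and the two are estimated separately. We do not separate them. We cut the operator into pieces $S_{a,b}$, which act across a distance $2^a$ times the scale of the input and $2^b$ times the scale of the output, and we prove
\begin{equation}\label{eq:intro}
\|S_{a,b}\|_{p,q}\lesssim\|S_{a,b}\|_{q,q}+(1+a+b)^{|[p,q]|}\,\|S_{a,b}\|_{p,p}.
\end{equation}
Here $\|\cdot\|_{p,q}$ is the operator norm from $T^{p,q,r}_{\sigma+1/q}$ to $T^{p,q,r}_{\sigma+\kappa+1/q}$, with $\sigma$ fixed. The two norms on the right are estimated by H\"older's inequality, and for a single exponent $\rho$ at most one of the numbers $\gamma_\pm(\rho)$ is non-zero.

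Inequality \eqref{eq:intro} rests on dyadic versions of the Burkholder--Rosenthal inequality \cite{Ros70,Bur73} and of the Davis decomposition \cite{Dav70}. Passing from single-scale bounds to vector-valued bounds at the price of a logarithm is a known theme, see Pramanik, Rogers and Seeger \cite{PRS11}. In the converse direction, we detect the exponent $q$ by repeating an example on many independent scales. This is a deterministic relative of the random construction of Christ and Seeger \cite{CS06}.

Our main result is Theorem~\ref{thm:main}. It goes beyond \cite[Theorem~4.11]{AHLR26} in the following ways.
\begin{enumerate}[(i)]
\item Condition \eqref{d} is weakened to \eqref{ds}, for all $p,q\in(0,\infty]$.
\item If $\kappa\ge0$ or $M\ge-[u_t,v_t]$, then \eqref{r}, \eqref{ds}, \eqref{l} and \eqref{u} are also necessary for the boundedness of the class, with their strict inequalities. The counterexamples are linear and positive.
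\item For the remaining $\kappa$ and $M$ the range can be larger still, and we determine it as well.
\end{enumerate}

In Section~\ref{sec:elliptic} we record the consequences for elliptic maximal regularity operators. In Section~\ref{sec:parabolic} we use \eqref{eq:intro} to prove the conjecture of \cite[Remark~6.16]{AHLR26} on the Lions operators, whose case $q=r=2$ is due to Hou \cite{Hou25}. We also prove the conjecture of \cite[Remark~6.20]{AHLR26} on the gradient of the Duhamel operator. Section~\ref{sec:ad} settles a question on almost diagonal matrices left open in \cite{BHYY23,BCHYY26}.

\medskip

Our notation is as follows.
\begin{itemize}
\item $\HS=(0,\infty)\times\R^n$, and $L^\infty_c$ consists of the bounded functions with compact support in $\HS$. We fix $m\in[1,\infty)$ and $r\in(1,\infty)$, and write $s_+=\max\{s,0\}$. Sums and integrals with an infinite exponent are read as suprema.
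\item $\D$ is the dyadic system on $\R^n$ used in \cite{AHLR26}, $\ell(Q)$ is the side length of $Q$, and $Q^{(k)}$ is its $k$-th ancestor. For $R\in\D$, the families $\D_k(R)$ and $\D_k(3R)$ consist of the dyadic cubes of side length $2^{-k}\ell(R)$ contained in $R$ and in $3R$, respectively.
\item $I_k(R):=\bigl((2^{-k-1}\ell(R))^m,(2^{-k}\ell(R))^m\bigr)$. The Whitney region of $Q$ is $\Wh Q:=I_0(Q)\times Q$, and $W_Q(f):=(\fint_{\Wh Q}|f|^r)^{1/r}$.
\end{itemize}

\section{Singular operators}\label{sec:so}

We recall the class introduced in \cite[Definitions~2.1 and~3.5]{AHLR26}. Fix $0<c\le1/(16\sqrt n)$. A \emph{rectangle} is a product $\bs E=E_t\times E_x\subseteq\HS$ of an interval and a cube. To two rectangles $\bs E,\bs F$ we attach the numbers
\begin{gather*}
\ell_t=\sup(E_t\cup F_t),\qquad D_t=\diam(E_t\cup F_t),\qquad d_t=d(E_t,F_t),\\
\ell_x=\diam(E_x\cup F_x),\qquad d_x=d(E_x,F_x).
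\end{gather*}
An operator $T\colon L^\infty_c\to L^0(\HS)$ is \emph{subadditive} if $|T(f+g)|\le|Tf|+|Tg|$ almost everywhere.

\begin{definition}\label{def:so}
Let $\bs u=(u_t,u_x)$ and $\bs v=(v_t,v_x)$ lie in $[1,\infty]^2$, let $\kappa,M\in\R$, and put
\[N:=M+[u_t,v_t].\]
A subadditive operator $T$ is a \emph{singular operator of type} $(\kappa,m,r,\bs u,\bs v,M)$ if there is $C$ such that the following hold for all rectangles $\bs E,\bs F$ and all $f\in L^\infty_c$ vanishing outside $\bs E$.
\begin{enumerate}[(i)]
\item\label{c1} If $\bs F=\bs E$, $c\ell_x\le\ell_t^{1/m}\le\ell_x$ and $\inf E_t\ge c^m\ell_t$, then
\[\|\ind_{\bs F}Tf\|_{L^r}\le C(\inf E_t)^\kappa\|f\|_{L^r}.\]
\item\label{c2} If $c\ell_x\le\ell_t^{1/m}\le\ell_x$ and $d_t\ge c^m\ell_t$, then
\[\|\ind_{\bs F}Tf\|_{L^{v_t}_tL^{v_x}_x}\le Cd_t^{\kappa-[u_t,v_t]-\frac nm[u_x,v_x]}\|f\|_{L^{u_t}_tL^{u_x}_x}.\]
\item\label{c3} If $\ell_t^{1/m}\le\ell_x$, $d_t\ge c^m\ell_t$ and $d_x\ge c\ell_x$, then
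\[\|\ind_{\bs F}Tf\|_{L^{v_t}_tL^{v_x}_x}\le Cd_x^{m\kappa-m[u_t,v_t]-n[u_x,v_x]}(D_t/d_x^m)^M\|f\|_{L^{u_t}_tL^{u_x}_x}.\]
\item\label{c4} If $\ell_t^{1/m}\le\ell_x$ and $d_x\ge c\ell_x$, then
\[\|\ind_{\bs F}Tf\|_{L^r_tL^{v_x}_x}\le Cd_x^{m\kappa-n[u_x,v_x]}(D_t/d_x^m)^N\|f\|_{L^r_tL^{u_x}_x}.\]
\end{enumerate}
The least such $C$ is denoted by $[T]$. The operator is \emph{causal} if $Tf$ vanishes for $t<t_0$ whenever $f$ does, and \emph{anti-causal} if the same holds with $t>t_0$.
\end{definition}

All upper bounds below hold, with the same proofs, for $\mathbb C^d$-valued functions.

The decay in Definition~\ref{def:so} will be encoded by the function
\begin{equation}\label{eq:Psi}
\Psi(a,b):=\max\Bigl\{\Psi_0(a,b),\frac{a-b}r\Bigr\},\qquad\Psi_0(a,b):=\frac a{u_t}-\frac b{v_t}+M\min\{a,b\},
\end{equation}
defined for $a,b\ge0$. We have $\Psi_0(a,b)=Nb+\frac{a-b}{u_t}$ for $a\ge b$, and $\Psi_0(a,b)=Na+\frac{a-b}{v_t}$ for $a\le b$. Hence, under \eqref{r},
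\begin{equation}\label{eq:Psilow}
\Psi_0(a,b)\ge\frac{a-b}r+N\min\{a,b\},\qquad\Psi(a,b)\ge\frac{a-b}r+N_+\min\{a,b\}.
\end{equation}

\section{Domination of singular operators by local pieces}\label{sec:dom}

The following decomposition uses the same geometry as \cite[Section~3]{AHLR26}, but it keeps each pair of scales separate. For $Q\in\D$ and integers $a,b\ge0$, set
\[
\bs E_{a,b}(Q):=\begin{cases}I_a(Q^{(b)})\times3Q^{(b)}&\text{if }\min\{a,b\}=0,\\
I_a(Q^{(b)})\times\bigl(3Q^{(b)}\setminus3Q^{(b-1)}\bigr)&\text{if }\min\{a,b\}\ge1.\end{cases}
\]
Given a singular operator $T$, define the subadditive operators
\[
S_{a,b}f:=\sum_{Q\in\D}\ind_{\Wh Q}\,\bigl|T(f\ind_{\bs E_{a,b}(Q)})\bigr|.
\]
For fixed $Q$, the time interval of $\bs E_{a,b}(Q)$ depends only on $a-b$. When $a-b$ is fixed too, the spatial sets partition $\R^n$. So the sets $\bs E_{a,b}(Q)$ partition $\HS$ up to a null set, and a compact set meets finitely many of them. Subadditivity gives
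\begin{equation}\label{eq:dom}
|Tf|\le\sum_{a,b\ge0}S_{a,b}f,\qquad f\in L^\infty_c.
\end{equation}
Since $T0=0$ by \ref{c1}, the sum is finite on each Whitney region. If $T$ is causal, only the terms with $a\ge b$ occur. If $T$ is anti-causal, only those with $a\le b$ occur.

\begin{lemma}\label{lem:piece}
Let $T$ be a singular operator of type $(\kappa,m,r,\bs u,\bs v,M)$ and assume \eqref{r}. For all $a,b\ge0$, $R\in\D$ and $f\in L^\infty_c$,
\[
\Bigl(2^{-bn}\sum_{Q\in\D_b(R)}W_Q(S_{a,b}f)^{v_x}\Bigr)^{1/v_x}\lesssim[T]\,\ell(R)^{m\kappa}\,2^{-m\Psi(a,b)}\Bigl(2^{-an}\sum_{P\in\D_a(3R)}W_P(f)^{u_x}\Bigr)^{1/u_x}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(R)$, $I_k=I_k(R)$ and $j=\min\{a,b\}$. Let $\langle g\rangle_{s,w,I\times U}$ be the $L^s_tL^w_x$-norm of $g$ on $I\times U$ for the normalized measures. If $U$ is a union of $J$ dyadic cubes $P$ of side length $2^{-k}\ell$, the inequalities of Jensen and Minkowski give
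\[
\langle g\rangle_{s,w,I_k\times U}\le\Bigl(\frac1J\sum_PW_P(g)^w\Bigr)^{1/w}\quad\text{if }s,w\le r,
\]
and the reverse inequality if $s,w\ge r$. We therefore look for estimates of the form
\begin{equation}\label{eq:goal}
\bigl\langle T(f\ind_{I_a\times U})\bigr\rangle_{w,v_x,I_b\times V}\lesssim[T]\,\ell^{m\kappa}\,2^{-m\psi}\,\langle f\rangle_{s,u_x,I_a\times U},
\end{equation}
where $(s,w)$ is $(u_t,v_t)$ or $(r,r)$, and $U,V$ are cubes of side length comparable to $\ell$. Note that $\diam(I_a\cup I_b)\eqsim\sup(I_a\cup I_b)=(2^{-j}\ell)^m$, and that $d(I_a,I_b)\ge4^{-m}(2^{-j}\ell)^m$ if $|a-b|\ge2$.

Suppose first that $j=0$. Then $\Psi(a,b)=\Psi_0(a,b)$ by \eqref{eq:Psilow}, and $S_{a,b}f=|T(f\ind_{I_a\times3R})|$ on $I_b\times R$. If $|a-b|\ge2$, then \ref{c2} gives \eqref{eq:goal} with $U=3R$, $V=R$ and $\psi=\Psi_0(a,b)$. If $|a-b|\le1$, both sums in the lemma have boundedly many terms, and we apply \ref{c1} on $(4^{-m}\ell^m,\ell^m)\times3R$.

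Suppose now that $j\ge1$, and let $V$ be a child of $R$. On $I_b\times V$ we have $S_{a,b}f\le\sum_U|T(f\ind_{I_a\times U})|$, where $U$ runs through the cubes of $\D_1(3R)$ outside $3V$. Each pair $U,V$ satisfies $\ell\le\ell_x\le3\sqrt n\,\ell$ and $d_x\ge\ell/2\ge c\ell_x$. We obtain \eqref{eq:goal} in three ways.
\begin{itemize}
\item Condition \ref{c4} with $E_t=F_t=(0,\ell^m)$ gives $\psi=\frac{a-b}r$.
\item If $|a-b|\ge2$, condition \ref{c3} with $E_t=I_a$ and $F_t=I_b$ gives $\psi=\Psi_0(a,b)$.
\item If $|a-b|\le1$, condition \ref{c4} with $E_t=I_a$ and $F_t=I_b$ gives $\psi=\frac{a-b}r+Nj\ge\Psi_0(a,b)-1$.
\end{itemize}
Taking the best of these and summing over the boundedly many pairs $U,V$ proves the lemma.
\end{proof}

\section{Sharp boundedness of singular operators on tent spaces}\label{sec:tent}

We first describe the spaces and prove \eqref{eq:intro}. Then we state the main theorem and prove its two directions.

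\subsection{Tent spaces in dyadic form}

Let $p,q\in(0,\infty]$. For a non-negative sequence $\xi=(\xi_Q)_{Q\in\D}$, put
\[
\|\xi\|_{p,q}:=\Bigl\|\Bigl(\sum_Q\xi_Q^q\ind_Q\Bigr)^{1/q}\Bigr\|_{L^p(\R^n)}\quad(p<\infty),\qquad
\|\xi\|_{\infty,q}:=\sup_{P\in\D}\Bigl(\frac1{|P|}\sum_{Q\subseteq P}|Q|\xi_Q^q\Bigr)^{1/q}.
\]
In particular $\|\xi\|_{p,p}=(\sum_Q|Q|\xi_Q^p)^{1/p}$. For $\sigma\in\R$, we call $\xi_Q=\ell(Q)^{-m\sigma}W_Q(f)$ the \emph{$\sigma$-coefficients} of $f$, and we write $\|f\|_{p,q;\sigma}:=\|\xi\|_{p,q}$. By \cite[Proposition~4.2]{AHLR26},
\[
\|f\|_{T^{p,q,r}_\beta}\eqsim\|f\|_{p,q;\sigma},\qquad\sigma=\beta-\tfrac1q,
\]
and the reader may take this as the definition of $T^{p,q,r}_\beta$. These quasi-norms satisfy Fatou's lemma, and their $\nu$-th powers are subadditive for $\nu:=\min\{1,p,q\}$. We need the standard estimate
\begin{equation}\label{eq:neigh}
\Bigl\|\Bigl(\max_{R'\in\D_0(3R)}\xi_{R'}\Bigr)_{R\in\D}\Bigr\|_{p,q}\lesssim\|\xi\|_{p,q},
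\end{equation}
which follows from \cite[Lemma~4.5]{AHLR26} applied to $\sum_Q\xi_Q\ind_{\Wh Q}$.

Once $\sigma$ and $\kappa$ are fixed, $\|S\|_{p,q}$ denotes the least $C\in[0,\infty]$ such that $\|Sf\|_{p,q;\sigma+\kappa}\le C\|f\|_{p,q;\sigma}$ for all $f\in L^\infty_c$.

\subsection{Local operators}

For an integer $k\ge0$, define the averages
\[
(\Av_k\xi)_R:=\Bigl(2^{-kn}\sum_{Q\in\D_k(R)}\xi_Q^q\Bigr)^{1/q},\qquad R\in\D,
\]
and note that $\|\Av_k\xi\|_{q,q}=\|\xi\|_{q,q}$. The first part of the next lemma is a form of the Burkholder--Rosenthal inequality. The second is a decomposition of Davis type, which we obtain from the stopping time argument behind the atomic decompositions of \cite{CMS85,FJ90}.

\begin{lemma}\label{lem:ros}
Let $\xi\ge0$ be finitely supported. The following hold with constants independent of $k$.
\begin{enumerate}[(a)]
\item If $q\le p$, then
\[\|\Av_k\xi\|_{p,q}+\|\xi\|_{p,p}\lesssim\|\xi\|_{p,q}\lesssim\|\Av_k\xi\|_{p,q}+(1+k)^{[q,p]}\|\xi\|_{p,p}.\]
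\item If $p<q$, then $\|\xi\|_{p,q}\lesssim\min\{\|\Av_k\xi\|_{p,q},\|\xi\|_{p,p}\}$, and there is $\mc G\subseteq\D$ such that
\[\|\Av_k(\xi\ind_{\mc G})\|_{p,q}\lesssim\|\xi\|_{p,q},\qquad\|\xi\ind_{\D\setminus\mc G}\|_{p,p}\lesssim(1+k)^{[p,q]}\|\xi\|_{p,q}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $p=q$ is trivial. Replacing $\xi$ by $\xi^q$ and $p$ by $p/q$, we may assume $q=1<p$. If $p=\infty$, both inequalities follow from
\[
\sum_{R\subseteq P}|R|(\Av_k\xi)_R=\sum_{i\ge k}\sum_{Q\in\D_i(P)}|Q|\xi_Q,
\]
since the $k$ missing generations contribute at most $k|P|\sup_Q\xi_Q$.

Let $p<\infty$, and let $\mathbb E_i$ be the averaging operator over the dyadic cubes of side length $2^{-i}$. Put
\[
h_i=\sum_{\ell(Q)=2^{-i}}\xi_Q\ind_Q,\qquad H_i=\sum_{l\le i}h_l,\qquad h=\sum_ih_i,\qquad\tilde h=\sum_i\mathbb E_{i-k}h_i.
\]
Then $\|\xi\|_{p,1}=\|h\|_p$ and $\|\Av_k\xi\|_{p,1}=\|\tilde h\|_p$. For $g\ge0$ we have $\int\tilde hg\le\int h\sup_i\mathbb E_ig$, so Doob's inequality in $L^{p'}$ gives $\|\tilde h\|_p\lesssim\|h\|_p$. Together with $\sum_ih_i^p\le h^p$, this is the first inequality. For the second, start from
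\[
h^p\le p\sum_ih_iH_i^{p-1}\lesssim\sum_ih_iH_{i-k}^{p-1}+\sum_ih_i(H_i-H_{i-k})^{p-1}
\]
and integrate. In the first sum we may replace $h_i$ by $\mathbb E_{i-k}h_i$. In the second, $H_i-H_{i-k}$ is a sum of $k$ consecutive functions $h_l$. The inequalities of H\"older and Minkowski yield
\[
\|h\|_p^p\lesssim\|\tilde h\|_p\|h\|_p^{p-1}+k^{p-1}\|\xi\|_{p,p}^p,
\]
and the claim follows because $\|h\|_p<\infty$.

(b) The bound $\|\xi\|_{p,q}\le\|\xi\|_{p,p}$ is the inclusion $\ell^p\subseteq\ell^q$. For the other assertions, consider any finitely supported $\zeta\ge0$ and let $g=(\sum_Q\zeta_Q^q\ind_Q)^{1/q}$. For $\lambda\in\Z$, let $U_\lambda$ be the union of the dyadic cubes $Q$ with $|Q\cap\{g>2^\lambda\}|>\frac12|Q|$. Then $|U_\lambda|\le2|\{g>2^\lambda\}|$, so
\[
\sum_\lambda2^{\lambda p}|U_\lambda|\lesssim\|\zeta\|_{p,q}^p.
\]
The families $\mc A_\lambda=\{Q:Q\subseteq U_\lambda,\ Q\not\subseteq U_{\lambda+1}\}$ are disjoint and cover the support of $\zeta$. On at least half of each $Q\in\mc A_\lambda$ we have $g\le2^{\lambda+1}$. Therefore
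\begin{equation}\label{eq:atom}
\|\zeta\ind_{\mc A_\lambda}\|_{q,q}\lesssim\|g\|_{L^q(U_\lambda\cap\{g\le2^{\lambda+1}\})}\lesssim2^\lambda|U_\lambda|^{1/q}.
\end{equation}
Suppose that each $\eta^\lambda$ is a sequence supported on the cubes contained in $U_\lambda$, with $\|\eta^\lambda\|_{q,q}\le\|\zeta\ind_{\mc A_\lambda}\|_{q,q}$. By $\ell^p\subseteq\ell^q$, H\"older's inequality and \eqref{eq:atom},
\begin{equation}\label{eq:synth}
\Bigl\|\Bigl(\sum_\lambda(\eta^\lambda)^q\Bigr)^{1/q}\Bigr\|_{p,q}^p\le\sum_\lambda\|\eta^\lambda\|_{p,q}^p\le\sum_\lambda|U_\lambda|^{1-p/q}\|\eta^\lambda\|_{q,q}^p\lesssim\|\zeta\|_{p,q}^p.
\end{equation}

Take first $\zeta=\Av_k\xi$, and let $\eta^\lambda$ be the restriction of $\xi$ to $\{Q:Q^{(k)}\in\mc A_\lambda\}$. Then \eqref{eq:synth} reads $\|\xi\|_{p,q}\lesssim\|\Av_k\xi\|_{p,q}$.

Take next $\zeta=\xi$ and $\mc G=\bigcup_\lambda\{Q\in\mc A_\lambda:Q^{(k)}\subseteq U_\lambda\}$. With $\eta^\lambda=\Av_k(\xi\ind_{\mc G\cap\mc A_\lambda})$, inequality \eqref{eq:synth} is the bound for $\Av_k(\xi\ind_{\mc G})$. A cube of $\mc A_\lambda\setminus\mc G$ belongs to the first $k$ generations of a maximal dyadic cube in $U_\lambda$. So the measures of these cubes add up to at most $k|U_\lambda|$. By H\"older's inequality and \eqref{eq:atom},
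\[
\|\xi\ind_{\D\setminus\mc G}\|_{p,p}^p\le\sum_\lambda(k|U_\lambda|)^{1-p/q}\|\xi\ind_{\mc A_\lambda}\|_{q,q}^p\lesssim k^{1-p/q}\|\xi\|_{p,q}^p.\qedhere
\]
\end{proof}

Call a subadditive operator $S$ \emph{$(a,b)$-local} if $Sf=S(f\ind_{I_a(R)\times3R})$ on $I_b(R)\times R$, for every $R\in\D$ and $f\in L^\infty_c$. The operator $S_{a,b}$ has this property.

\begin{prop}\label{prop:local}
Let $p,q\in(0,\infty]$ and $\sigma,\kappa\in\R$. Every $(a,b)$-local operator $S$ satisfies
\[
\|S\|_{p,q}\lesssim\|S\|_{q,q}+(1+a+b)^{|[p,q]|}\|S\|_{p,p},
\]
with a constant independent of $a$, $b$ and $S$.
\end{prop}

\begin{proof}
Assume that the right-hand side is finite. Let $f\in L^\infty_c$ have $\sigma$-coefficients $\xi$, and let $\eta(f)$ be the $(\sigma+\kappa)$-coefficients of $Sf$. Both sequences are finitely supported. Applying the $(q,q)$ bound to $f\ind_{I_a(R)\times3R}$ gives
\[
(\Av_b\eta(f))_R\lesssim\|S\|_{q,q}\max_{R'\in\D_0(3R)}(\Av_a\xi)_{R'}.
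\]
By \eqref{eq:neigh},
\begin{equation}\label{eq:cond}
\|\Av_b\eta(f)\|_{p,q}\lesssim\|S\|_{q,q}\|\Av_a\xi\|_{p,q}.
\end{equation}
If $q\le p$, we combine \eqref{eq:cond} with $\|\eta(f)\|_{p,p}\le\|S\|_{p,p}\|\xi\|_{p,p}$, and apply Lemma~\ref{lem:ros}(a) to $\eta(f)$ with $k=b$ and to $\xi$ with $k=a$.

If $p<q$, take $\mc G$ from Lemma~\ref{lem:ros}(b) for $\xi$ and $k=a$. Let $f'$ be the restriction of $f$ to $\bigcup_{Q\in\mc G}\Wh Q$ and let $f''=f-f'$. Then $\eta(f)\le\eta(f')+\eta(f'')$. By that lemma and \eqref{eq:cond} for $f'$,
\begin{align*}
\|\eta(f)\|_{p,q}&\lesssim\|\Av_b\eta(f')\|_{p,q}+\|\eta(f'')\|_{p,p}\\
&\lesssim\|S\|_{q,q}\|\Av_a(\xi\ind_{\mc G})\|_{p,q}+\|S\|_{p,p}\|\xi\ind_{\D\setminus\mc G}\|_{p,p}\\
&\lesssim\bigl(\|S\|_{q,q}+(1+a)^{[p,q]}\|S\|_{p,p}\bigr)\|\xi\|_{p,q}.\qedhere
\end{align*}
\end{proof}

\subsection{The main theorem}

For $\rho\in(0,\infty]$ and $a,b\ge0$, define
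\[
\Phi_\rho(a,b):=\Psi(a,b)+a\bigl(\sigma-\gamma_-(\rho)\bigr)-b\bigl(\sigma+\kappa+\gamma_+(\rho)\bigr).
\]
This function is continuous, piecewise linear and positively homogeneous.

\begin{theorem}\label{thm:main}
Let $r\in(1,\infty)$, $\bs u,\bs v\in[1,\infty]^2$, $\kappa,M,\beta\in\R$ and $p,q\in(0,\infty]$, and put $\sigma=\beta-\frac1q$. Let $\mc T$ be the class of all singular operators of type $(\kappa,m,r,\bs u,\bs v,M)$, or of all causal ones, or of all anti-causal ones. Let $\mc C$ be, respectively, the cone $\{a,b\ge0\}$, $\{a\ge b\ge0\}$ or $\{b\ge a\ge0\}$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $T\in\mc T$ satisfies $\|Tf\|_{T^{p,q,r}_{\beta+\kappa}}\lesssim\|f\|_{T^{p,q,r}_\beta}$ for $f\in L^\infty_c$.
\item Every positive linear $T\in\mc T$ satisfies this estimate.
\item Condition \eqref{r} holds, and $\Phi_p$ and $\Phi_q$ are strictly positive on $\mc C\setminus\{0\}$.
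\end{enumerate}
Conditions \eqref{r}, \eqref{ds}, \eqref{l} and \eqref{u} together imply \textup{(c)}. They are equivalent to \textup{(c)} if $\kappa\ge0$ or $M\ge-[u_t,v_t]$. Here \eqref{u} is dropped for the causal class, and \eqref{l} for the anti-causal class.
\end{theorem}

\begin{remark}
In the remaining case $\kappa<0$, $N<0$, condition (c) is still a finite list of linear inequalities. Indeed, $\Phi_\rho$ is linear between consecutive rays through the points
\[
(1,0),\quad([u_t,r]-N,[u_t,r]),\quad(1,1),\quad([r,v_t],[r,v_t]-N),\quad(0,1),
\]
so it suffices to test those of them which lie in $\mc C$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \textup{(b)}$\Rightarrow$\textup{(c)}]
Clearly (a) implies (b). Assume \eqref{r} and let $T\in\mc T$. For $J$ non-negative numbers, the mean of order $s$ is at most $J^{[w,s]_+}$ times the mean of order $w$. So in Lemma~\ref{lem:piece} we can replace both $u_x$ and $v_x$ by $\rho$, at the cost of a factor $2^{ma\gamma_-(\rho)+mb\gamma_+(\rho)}$. If $\xi$ are the $\sigma$-coefficients of $f$ and $\eta$ the $(\sigma+\kappa)$-coefficients of $S_{a,b}f$, the result is
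\[
\Bigl(\sum_{Q\in\D_b(R)}|Q|\eta_Q^\rho\Bigr)^{1/\rho}\lesssim[T]\,2^{-m\Phi_\rho(a,b)}\Bigl(\sum_{P\in\D_a(3R)}|P|\xi_P^\rho\Bigr)^{1/\rho}.
\]
Taking the $\ell^\rho$-norm over $R\in\D$, we obtain
\begin{equation}\label{eq:diag}
\|S_{a,b}\|_{\rho,\rho}\lesssim[T]\,2^{-m\Phi_\rho(a,b)},\qquad\rho\in(0,\infty].
\end{equation}
If (c) holds, there is $\varepsilon>0$ such that $\Phi_p,\Phi_q\ge\varepsilon(a+b)$ on $\mc C$. Since $S_{a,b}=0$ for $(a,b)\notin\mc C$, Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:sum}
\sum_{a,b\ge0}\|S_{a,b}\|_{p,q}^\nu<\infty.
\end{equation}
By \eqref{eq:dom}, this sum dominates $\|T\|_{p,q}^\nu$. Thus (c) implies (a).

For the last assertions, assume \eqref{r} and define $\Phi^0_\rho\le\Phi_\rho$ with $\Psi_0$ in place of $\Psi$. This function is linear on $\{a\ge b\}$ and on $\{a\le b\}$, and
\begin{gather*}
\Phi^0_\rho(1,0)=\tfrac1{u_t}+\sigma-\gamma_-(\rho),\qquad\Phi^0_\rho(0,1)=-\tfrac1{v_t}-\sigma-\kappa-\gamma_+(\rho),\\
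\Phi^0_\rho(1,1)=N-\kappa-\gamma_-(\rho)-\gamma_+(\rho).
\end{gather*}
As $u_x\le v_x$, at most one of $\gamma_\pm(\rho)$ is non-zero. So the positivity of these three numbers for both $\rho=p$ and $\rho=q$ is \eqref{l}, \eqref{u} and \eqref{ds}, respectively. These conditions therefore imply (c). Conversely, $\Phi_\rho=\Phi^0_\rho$ at $(1,0)$ and $(0,1)$, while $\Phi_\rho(1,1)=N_+-\kappa-\gamma_-(\rho)-\gamma_+(\rho)$. If $\kappa\ge0$ or $N\ge0$, the last number can be positive only when it equals $\Phi^0_\rho(1,1)$.
\end{proof}

\subsection{Necessity}

The implication (b)$\Rightarrow$(c) relies on two lemmas. The first provides a supply of singular operators.

Assume \eqref{r} and fix $\rho\in(0,\infty]$. The \emph{lower} and \emph{upper corners} of a cube are its vertices with the smallest and the largest coordinates. Let $R\in\D$, and let $a,b\ge2$ be integers with $|a-b|\ge2$. Let $U$ be the cube at the lower corner of $R$, taken from $\D_a(R)$ if $\rho<u_x$ and from $\D_2(R)$ otherwise. Let $V$ be the cube at the upper corner of $R$, taken from $\D_b(R)$ if $\rho>v_x$ and from $\D_2(R)$ otherwise. A \emph{block} is the positive rank one operator
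\[
B^R_{a,b}f:=\ell(R)^{m\kappa}\,2^{-m\Psi(a,b)}\Bigl(\frac{|U|}{|R|}\Bigr)^{1/u_x}\Bigl(\frac{|V|}{|R|}\Bigr)^{-1/v_x}\Bigl(\fint_{I_a(R)\times U}f\Bigr)\ind_{I_b(R)\times V}.
\]
It is causal if $a>b$ and anti-causal if $a<b$. Our choice of $U$ and $V$ gives $(|U|/|R|)^{[u_x,\rho]}\eqsim2^{ma\gamma_-(\rho)}$ and $(|V|/|R|)^{[\rho,v_x]}\eqsim2^{mb\gamma_+(\rho)}$. Hence
\begin{equation}\label{eq:block}
\|B^R_{a,b}\ind_{I_a(R)\times U}\|_{\rho,\rho;\sigma+\kappa}\eqsim2^{-m\Phi_\rho(a,b)}\|\ind_{I_a(R)\times U}\|_{\rho,\rho;\sigma}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $T$ be a finite sum of blocks, at most $K$ of which belong to any one cube $R$. Then $T$ is a singular operator of type $(\kappa,m,r,\bs u,\bs v,M)$. If blocks with the same $R$ have distinct $b$, then $[T]\lesssim K^{1/r}$. If they have distinct $a$, then $[T]\lesssim K^{1-1/r}$.
\end{lemma}

The second lemma recovers the $(q,q)$-norm from the $(p,q)$-norm. Fix $Q_0\in\D$ with $\ell(Q_0)=1$. Let $\xi\ge0$ be supported on $\bigcup_{k<H}\D_k(Q_0)$. For a dyadic cube $P\subseteq Q_0$, let $\xi^P$ be the copy of $\xi$ under the translation and dilation taking $Q_0$ to $P$. Set
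\[
\xi^{[L]}:=\sum_{l=0}^{L-1}\sum_{P\in\D_{lH}(Q_0)}\xi^P .
\]
The copies in this sum are supported on disjoint subsets of $\D$.

\begin{lemma}\label{lem:rep}
For all $p,q\in(0,\infty]$, we have $\lim_{L\to\infty}L^{-1/q}\|\xi^{[L]}\|_{p,q}=\|\xi\|_{q,q}$.
\end{lemma}

We postpone the proofs of the lemmas and finish that of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(b)}$\Rightarrow$\textup{(c)}]
\emph{Step 1: condition \eqref{r}.} Take compact intervals $I,J\subseteq(0,\infty)$ with $\sup I<c^m\inf J$, and a cube $P$ with $\diam P<c(\inf J)^{1/m}$. Let $\phi\in L^{u_t'}_tL^{u_x'}_x$ and $\psi\in L^{v_t}_tL^{v_x}_x$ be non-negative, non-zero, and supported in $I\times P$ and $J\times P$, respectively. For the anti-causal class, exchange the two supports. Put $Tf=(\int f\phi)\psi$.

By the choice of $I,J,P$, the operator $\ind_{\bs F}T\ind_{\bs E}$ vanishes in configurations \ref{c1}, \ref{c3} and \ref{c4}. In configuration \ref{c2} it vanishes unless $c^m\inf J\le d_t\le\sup J$, and then H\"older's inequality gives the required bound. So $T\in\mc T$. On functions supported in a fixed compact set, the tent space norms are equivalent to the $L^r$-norm. Thus (b) forces $\phi\in L^{r'}$ and $\psi\in L^r$ for all such $\phi$ and $\psi$, and this implies \eqref{r}.

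\emph{Step 2: a uniform bound.} There is $C$ such that
\begin{equation}\label{eq:unif}
\|T\|_{p,q}\le C[T]\qquad\text{for all positive linear }T\in\mc T.
\end{equation}
Otherwise, there are such operators $T_i$ with $[T_i]\le1$ and $\|T_i\|_{p,q}\ge4^i$. By \eqref{eq:dom} and Lemma~\ref{lem:piece}, $W_Q(T_if)$ is bounded in $i$ for fixed $Q$ and $f\in L^\infty_c$. So $T=\sum_i2^{-i}T_i$ is a well-defined positive linear operator, and it belongs to $\mc T$. Since $T|f|\ge2^{-i}|T_if|$, it contradicts (b).

\emph{Step 3: examples for one exponent.} Suppose that $\Phi_\rho(a_*,b_*)\le0$ for some $(a_*,b_*)\in\mc C\setminus\{0\}$. Choose distinct integer points $(a_i,b_i)\in\mc C$, $i\ge1$, at bounded distance from the ray through $(a_*,b_*)$, with $a_i,b_i\ge2$ and $|a_i-b_i|\ge2$. As $\Phi_\rho$ is homogeneous and Lipschitz, $\Phi_\rho(a_i,b_i)$ is bounded above. Passing to a subsequence, we arrange that $(a_i)$ is strictly increasing if $a_*>0$, and that $(b_i)$ is strictly increasing if $b_*>0$.

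For each $K$ we construct a sum of blocks $T=T_1+\dots+T_K\in\mc T$ and a non-zero $f\ge0$, constant on Whitney regions, such that
\begin{equation}\label{eq:bad}
\frac{\|Tf\|_{\rho,\rho;\sigma+\kappa}}{c_K\|f\|_{\rho,\rho;\sigma}}\longrightarrow\infty\qquad(K\to\infty).
\end{equation}
Here $c_K\in\{1,K^{1/r},K^{1-1/r}\}$ is a bound for $[T]$, up to a constant, furnished by Lemma~\ref{lem:blocks}.

\emph{Case A: $\rho<r$, or $\rho=r$ and $a_*>0$.} Let $h=\max_{i\le K}a_i$. Let $G$ be the cube of $\D_h(Q_0)$ at the lower corner of $Q_0$ if $\rho<u_x$, and $G=Q_0$ otherwise. Put
\[
T_i=\sum_{R\in\D_{h-a_i}(Q_0),\ R\cap G\ne\emptyset}B^R_{a_i,b_i},\qquad f=\ind_{I_h(Q_0)\times G}.
\]
For the blocks of $T_i$ we have $I_{a_i}(R)=I_h(Q_0)$, and their cubes $U$ are contained in $G$ and fill at least the fraction $4^{-n}$ of it. By \eqref{eq:block}, $\|T_if\|_{\rho,\rho;\sigma+\kappa}\gtrsim\|f\|_{\rho,\rho;\sigma}$. The coefficients of $Tf$ are the sums of those of the $T_if$. On non-negative sequences, $\|\cdot\|_{\rho,\rho}^{\max\{1,\rho\}}$ is superadditive. Hence
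\[
\|Tf\|_{\rho,\rho;\sigma+\kappa}\gtrsim K^{\min\{1,1/\rho\}}\|f\|_{\rho,\rho;\sigma}.
\]
Blocks with the same $R$ have the same $a$, and so distinct $b$. We can therefore take $c_K=K^{1/r}$, and even $c_K=1$ if $a_*>0$. This proves \eqref{eq:bad}.

\emph{Case B: $\rho>r$, or $\rho=r$ and $a_*=0$.} In the latter situation $b_*>0$. Let $h=\max_{i\le K}b_i$. Let $G$ be the cube of $\D_h(Q_0)$ at the upper corner of $Q_0$ if $\rho>v_x$, and $G=Q_0$ otherwise. Put
\[
T_i=\sum_{R\in\D_{h-b_i}(Q_0),\ R\cap G\ne\emptyset}B^R_{a_i,b_i}.
\]
Let $f_i$ be the indicator of the union of the sets $I_{a_i}(R)\times U$ of these blocks, normalized so that $\|f_i\|_{\rho,\rho;\sigma}=1$. Then $f=\max_{i\le K}f_i$ satisfies $\|f\|_{\rho,\rho;\sigma}\le K^{1/\rho}$.

Each $T_if_i$ is a multiple of the indicator of $I_h(Q_0)\times G_i$, where $G_i\subseteq G$ and $|G_i|\ge4^{-n}|G|$, and it has norm $\gtrsim1$ by \eqref{eq:block}. So the mean of its coefficients over the cubes of side length $2^{-h}$ in $G$ is $\gtrsim|G|^{-1/\rho}$. Since $Tf\ge\sum_iT_if_i$ and $\rho\ge1$, H\"older's inequality gives $\|Tf\|_{\rho,\rho;\sigma+\kappa}\gtrsim K$. Blocks with the same $R$ now have distinct $a$. We can take $c_K=K^{1-1/r}$, and $c_K=1$ if $b_*>0$. Again \eqref{eq:bad} follows.

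\emph{Step 4: $\Phi_q$ is positive.} If not, take $T$ and $f$ from Step 3 with $\rho=q$, and let $\xi$ and $\eta$ be the coefficients of $f$ and $Tf$. Choose $H$ so large that all cubes and Whitney regions in the construction belong to the first $H$ generations of $Q_0$. Copy the blocks of $T$ into each $P\in\D_{lH}(Q_0)$, $0\le l<L$, and call the sum $T^{[L]}$. Every $R$ receives blocks from at most one copy. So $[T^{[L]}]\lesssim c_K$ by Lemma~\ref{lem:blocks}, uniformly in $L$.

Let $f^{[L]}\ge0$ be constant on Whitney regions, with $\sigma$-coefficients $\xi^{[L]}$. The action of a block on the coefficients of such functions is invariant under translation and dilation of $R$. Hence $T^{[L]}f^{[L]}$ has coefficients $\eta^{[L]}$, and \eqref{eq:unif} gives $\|\eta^{[L]}\|_{p,q}\lesssim c_K\|\xi^{[L]}\|_{p,q}$. Letting $L\to\infty$ in Lemma~\ref{lem:rep}, we get $\|\eta\|_{q,q}\lesssim c_K\|\xi\|_{q,q}$. This contradicts \eqref{eq:bad}.

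\emph{Step 5: $\Phi_p$ is positive.} Suppose that $\Phi_p(a_*,b_*)\le0$ at a point of $\mc C\setminus\{0\}$. Since $\Phi_q(a_*,b_*)>0$, we must have $a_*\gamma_-(p)+b_*\gamma_+(p)>0$. Thus either $p<u_x$ and $a_*>0$, or $p>v_x$ and $b_*>0$. Apply Step 3 with $\rho=p$. In both situations each $T_i$ is a single block, belonging to a cube $R_i$, and the cubes $R_i$ increase strictly.

In the first situation the $R_i$ share their lower corner, so the cubes $V$ at their upper corners are disjoint, and $f$ lives on $\Wh G$. In the second they share their upper corner, so the cubes $U$ are disjoint, and $Tf$ lives on $\Wh G$. Either way, the coefficients of $f$ are supported on pairwise disjoint cubes, and so are those of $Tf$. For such sequences $\|\cdot\|_{p,q}=\|\cdot\|_{p,p}$. So \eqref{eq:bad} contradicts \eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Fix $\bs E,\bs F$ in one of the four configurations. Let $B=B^R_{a,b}$ be a block with $\ind_{\bs F}B\ind_{\bs E}\ne0$, and write $\ell=\ell(R)$ and $j=\min\{a,b\}$. Then $\bs E$ meets $I_a(R)\times U$ and $\bs F$ meets $I_b(R)\times V$, so
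\[
\ell_x\ge\ell/2,\qquad d_x\le\sqrt n\,\ell,\qquad d_t\le(2^{-j}\ell)^m,\qquad\ell_t\ge D_t\ge4^{-m}(2^{-j}\ell)^m.
\]
By H\"older's inequality, for all $s,w\in[1,\infty]$,
\begin{equation}\label{eq:Bnorm}
\|B\|_{L^s_tL^{u_x}_x\to L^w_tL^{v_x}_x}\lesssim\ell^{m\kappa-m[s,w]-n[u_x,v_x]}\,2^{-m(\Psi(a,b)-a/s+b/w)}.
\end{equation}
We claim that $\ell\eqsim\ell_x$ and that $B$ obeys the estimate of Definition~\ref{def:so}.

In configuration \ref{c1}, $c^2\ell_x\le(\inf E_t)^{1/m}\le2^{-\max\{a,b\}}\ell$. So $\ell\eqsim\ell_x$ and $a,b\lesssim1$. The $L^r$-norm of $B$ is then $\lesssim\ell^{m\kappa}\eqsim(\inf E_t)^\kappa$.

In configuration \ref{c2}, $c^2\ell_x\le d_t^{1/m}\le2^{-j}\ell$. So $\ell\eqsim\ell_x\eqsim d_t^{1/m}$ and $j\lesssim1$. In configuration \ref{c3}, $\ell\eqsim\ell_x\eqsim d_x$, and $D_t\eqsim(2^{-j}\ell)^m$ because $D_t\le c^{-m}d_t$. In both cases we use \eqref{eq:Bnorm} with $(s,w)=(u_t,v_t)$ and $\Psi\ge\Psi_0$.

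In configuration \ref{c4}, $\ell\eqsim\ell_x\eqsim d_x$ and $2^{-jm}\lesssim D_t/d_x^m\lesssim1$. Thus $(D_t/d_x^m)^N\gtrsim2^{-jmN_+}$, and we use \eqref{eq:Bnorm} with $s=w=r$ together with \eqref{eq:Psilow}. This proves the claim.

Only boundedly many dyadic cubes $R$ meet $E_x$ and satisfy $\ell(R)\eqsim\ell_x$. It remains to add the at most $K$ blocks of one such cube. In each configuration the time exponents satisfy $s\le r\le w$. If the $b$ are distinct, the outputs have disjoint time supports, and the sum costs a factor $K^{1/w}\le K^{1/r}$. If the $a$ are distinct, the blocks read $f$ on disjoint time intervals, and by H\"older's inequality the sum costs $K^{1-1/s}\le K^{1-1/r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Let $q<\infty$, and regard $Q_0$ as a probability space. The functions
\[
X_l=\sum_{P\in\D_{lH}(Q_0)}\sum_Q(\xi^P_Q)^q\ind_Q,\qquad l\ge0,
\]
depend on disjoint groups of binary digits. They are independent, identically distributed and bounded, with mean $\|\xi\|_{q,q}^q$. For $p<\infty$, the claim follows from the law of large numbers and dominated convergence.

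For $p=\infty$, consider the Carleson average over a cube of $\D_k(Q_0)$. Each level $l<L$ with $lH\ge k$ contributes exactly $\|\xi\|_{q,q}^q$. At most one other level contributes, and by at most $\|X_0\|_\infty$. Hence
\[
L\|\xi\|_{q,q}^q\le\|\xi^{[L]}\|_{\infty,q}^q\le L\|\xi\|_{q,q}^q+\|X_0\|_\infty.
\]

Let $q=\infty$. The case $p=\infty$ is trivial. By independence, almost every point of $Q_0$ lies in some copy of a cube where $\xi$ is maximal. So $\sup_Q\xi^{[L]}_Q\ind_Q$ increases to $\|\xi\|_{\infty,\infty}\ind_{Q_0}$ almost everywhere, which settles $p<\infty$.
\end{proof}

\subsection{Extension}

When $p$ or $q$ is infinite, $L^\infty_c$ is not dense. The extension theorem \cite[Theorem~4.14]{AHLR26} assumes \eqref{d}, so we give a version which covers our range.

\begin{prop}\label{prop:ext}
Let $T$ be a singular operator satisfying \eqref{eq:sum} with $\sigma=\beta-\frac1q$. Assume that $|Tf-Tg|\le C|T(f-g)|$ for $f,g\in L^\infty_c$, as is the case if $T$ is linear. Let $f\in T^{p,q,r}_\beta$, and let $(f_i)\subseteq L^\infty_c$ be bounded in $T^{p,q,r}_\beta$ and converge to $f$ in $L^r_{\mathrm{loc}}(\HS)$. Then $Tf_i$ converges in $L^r_{\mathrm{loc}}(\HS)$ to a limit depending only on $f$. This defines a bounded extension $T\colon T^{p,q,r}_\beta\to T^{p,q,r}_{\beta+\kappa}$.
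\end{prop}

\begin{proof}
Fix $Q$. On $\Wh Q$ we have $S_{a,b}g=S_{a,b}(g\ind_{\bs E_{a,b}(Q)})$. By \eqref{eq:dom},
\[
W_Q(Tf_i-Tf_{i'})\le C_Q\sum_{a,b}\|S_{a,b}\|_{p,q}\,\|(f_i-f_{i'})\ind_{\bs E_{a,b}(Q)}\|_{p,q;\sigma}.
\]
The last norms are uniformly bounded. Each tends to $0$ as $i,i'\to\infty$, since $\bs E_{a,b}(Q)$ is a finite union of Whitney regions. By \eqref{eq:sum} and dominated convergence, $(Tf_i)$ is Cauchy in $L^r(\Wh Q)$. Interlacing two sequences shows that the limit depends only on $f$. Truncations of $f$ provide such a sequence with $|f_i|\le|f|$, and Fatou's lemma gives the bound.
\end{proof}

\subsection{Comparison with earlier results}

Condition \eqref{ds} is strictly weaker than \eqref{d} exactly when
\[
\min\{p,q\}<u_x\le v_x<\max\{p,q\}.
\]
For example, take causal operators of type $(0,1,2,(1,2),(\infty,2),0)$. Condition \eqref{d} asks that $|[p,2]|$, $|[q,2]|$ and $|[p,q]|$ all be smaller than $\frac1n$. Condition \eqref{ds} removes the third requirement, and the first two cannot be relaxed.

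There are two situations where the range of \cite{AHLR26} is unchanged by passing to \eqref{ds}. One is when the displayed inequalities fail, as they do for $q=r$. The other is when $M\ge0$ and both \eqref{l} and \eqref{u} are imposed, since these imply \eqref{d}. There the new information in Theorem~\ref{thm:main} is the necessity. It includes the dependence of \eqref{l} and \eqref{u} on $q$ through $\gamma_\pm$, and the failure of every endpoint. The necessity concerns the whole class, and a particular operator may do better, as in Section~\ref{sec:parabolic}.

\section{Applications to elliptic PDEs}\label{sec:elliptic}

Let $L=-\Div_x A(x)\nabla_x$ have bounded, measurable, accretive coefficients. The maximal regularity operators of its Poisson semigroup are
\[
\mc M^+f(t)=\int_0^t\sqrt Le^{-(t-s)\sqrt L}f(s)\dd s,\qquad\mc M^-f(t)=\int_t^\infty\sqrt Le^{-(s-t)\sqrt L}f(s)\dd s.
\]
Let $(p_-,p_+)\subseteq(1,\infty)$ be the maximal open interval of exponents for which the operators $(1+t^2L)^{-1}$, $t>0$, are uniformly bounded. For a perturbed Dirac operator $DB$, the operators $\mc M^\pm$ are defined with $|DB|$ in place of $\sqrt L$, after projecting $f(s)$ onto the spectral subspace for $\pm\operatorname{Re}\lambda>0$, and $p_\pm=p_\pm(DB)$. See \cite[Sections~5.2 and~5.3]{AHLR26}.

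\begin{theorem}\label{thm:ell}
In either setting, let $r\in(p_-,p_+)$ and let $p,q\in(0,\infty]$ satisfy
\[
\frac1{p_+}-\frac1n<\frac1p,\ \frac1q<\frac1{p_-}+\frac1n.
\]
Then $\mc M^+$ is bounded on $T^{p,q,r}_\beta$ if $\beta>\frac1q-1+n[\min\{p,q\},p_-]_+$, and $\mc M^-$ is bounded on $T^{p,q,r}_\beta$ if $\beta<\frac1q-n[p_+,\max\{p,q\}]_+$.
\end{theorem}

This removes the further restriction $|[p,q]|<[p_-,p_+]+\frac1n$ contained in \cite[Theorem~5.5]{AHLR26}.

\begin{proof}
Let $p_-<p_1<r<p_2<p_+$. The proof of \cite[Theorem~5.5]{AHLR26} shows that $\mc M^\pm$ are singular operators of type $(0,1,r,(1,p_1),(\infty,p_2),0)$. The first is causal and the second anti-causal. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:ext} with $p_1,p_2$ close to $p_-,p_+$.
\end{proof}

\section{Applications to parabolic PDEs}\label{sec:parabolic}

\subsection{Operators with decay of every order}

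For causal operators with decay of every order, the range of $\beta$ can be found by testing on one layer. Call $(\rho,\sigma_0)\in(0,\infty]\times\R$ \emph{admissible} for $T$ if
\begin{equation}\label{eq:adm}
W_Q(Tf)\lesssim\ell(Q)^{m\kappa}\,2^{k(m\sigma_0-n/\rho)}\Bigl(\sum_{P\in\D}W_P(f)^\rho\Bigr)^{1/\rho}
\end{equation}
for all $Q\in\D$, $k\ge3$ and $f\in L^\infty_c$ vanishing outside $I_k(Q)\times\R^n$. The right-hand side equals $|Q|^{-1/\rho}\ell(Q)^{m(\sigma_0+\kappa)}\|f\|_{\rho,\rho;\sigma_0}$.

\begin{prop}\label{prop:rapid}
Assume \eqref{r}, and let $T$ be a causal singular operator of type $(\kappa,m,r,\bs u,\bs v,M)$ for every $M\ge0$.
\begin{enumerate}[(a)]
\item If $(\rho,\sigma_0)$ is admissible, $p,q\in(0,\infty]$ and $\sigma>\sigma_0+\frac nm[\min\{p,q\},\rho]_+$, then \eqref{eq:sum} holds. In particular, $\|T\|_{p,q}<\infty$.
\item The pair $(u_x,-1/u_t)$ is admissible.
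\item If $T$ is linear, the points $(1/\rho,\sigma_0)$ with $1\le\rho<\infty$ and $(\rho,\sigma_0)$ admissible form a convex set.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\tau\in\{p,q\}$ and $a=b+k$ with $k\ge0$. By \eqref{eq:diag},
\begin{equation}\label{eq:far}
\|S_{a,b}\|_{\tau,\tau}\le C_M\,2^{C_1(b+k)-mMb}\qquad\text{for every }M\ge0,
\end{equation}
with $C_1$ independent of $M$. This gives exponential decay in $a+b$ when $k\le2$.

Let $k\ge3$. Let $\xi$ and $\eta$ be the coefficients of $f$ and $S_{a,b}f$. For $Q\in\D_b(R)$, inequality \eqref{eq:adm} applied to $f\ind_{\bs E_{a,b}(Q)}$ gives
\[
\eta_Q\lesssim2^{-km(\sigma-\sigma_0)}\,2^{bn/\rho}\Bigl(2^{-an}\sum_{P\in\D_a(3R)}\xi_P^\rho\Bigr)^{1/\rho}.
\]
Changing the order of the mean from $\rho$ to $\tau$ costs $2^{an[\tau,\rho]_+}$. Summing over $Q$ and $R$, we find
\[
\|S_{a,b}\|_{\tau,\tau}\lesssim2^{C_0b-\varepsilon k},\qquad\varepsilon=m(\sigma-\sigma_0)-n[\min\{p,q\},\rho]_+>0,
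\]
for some $C_0$. Take the geometric mean of this bound and \eqref{eq:far}, with weights $1-\theta$ and $\theta$. Choose first $\theta>0$ with $\theta C_1<(1-\theta)\varepsilon$, and then $M$ large. The result decays exponentially in $a+b$, and Proposition~\ref{prop:local} gives \eqref{eq:sum}.

(b) For $\sigma=-1/u_t$ we have $\Phi_{u_x}(b+k,b)\ge(N-\kappa)b$. Fix $M$ with $N>\kappa$. If $f$ is as in \eqref{eq:adm}, then $|Tf|\le\sum_bS_{b+k,b}f$ on $\Wh Q$. Now sum \eqref{eq:diag} over $b$, with $\rho=u_x$.

(c) For fixed $Q$ and $k$, \eqref{eq:adm} is a bound for a linear map from $\ell^\rho(L^r)$ to $L^r(\Wh Q)$. The exponent of $2$ is affine in $(1/\rho,\sigma_0)$, so complex interpolation applies.
\end{proof}

\subsection{The Lions and Duhamel operators}

Let $m=2$, and let $A(t,x)$ be a bounded, measurable, accretive, complex $n\times n$ matrix. Let $\Gamma(t,s)$ be the propagator on $L^2(\R^n)$ of $\partial_t-\Div_xA\nabla_x$. The Duhamel operators and the Lions operators are
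\[
\mc L_1f(t)=\int_0^t\Gamma(t,s)f(s)\dd s,\qquad\mc L_{1/2}=\nabla_x\mc L_1,\qquad\mc R_{1/2}=\mc L_1\Div_x,\qquad\mc R_0=\nabla_x\mc R_{1/2}.
\]
We use the critical numbers $p_\pm=p_\pm(A)$ and $v_\pm=v_\pm(A)$ of \cite[Definitions~6.8 and~6.3]{AHLR26}. They satisfy $1\le p_-\le v_-<2<v_+\le p_+\le\infty$, and we need only the following facts about them.
\begin{enumerate}[(P1)]
\item \cite[Lemma~6.9]{AHLR26}. If $p_-<p_1\le p_2<p_+$, there is $\delta>0$ such that, for $s<t$, Borel sets $E,F\subseteq\R^n$ and $g\in L^2\cap L^{p_1}$ vanishing outside $E$,
\[\|\ind_F\Gamma(t,s)g\|_{p_2}\lesssim(t-s)^{-\frac n2[p_1,p_2]}e^{-\delta d(E,F)^2/(t-s)}\|g\|_{p_1}.\]
\item \cite[Proposition~6.6]{AHLR26}. Let $r<v_+$. Let $Z$ be a parabolic cylinder of spatial size $\ell$, and $Z'$ a concentric enlargement by a fixed factor greater than $1$. Weak solutions of $\partial_tu=\Div_xA\nabla_xu$ near $\overline{Z'}$ satisfy $\|\nabla_xu\|_{L^r(Z)}\lesssim\ell^{-1}\|u\|_{L^r(Z')}$.
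\item \cite[Lemma~6.19]{AHLR26}. If $v_-<p_1\le r<v_+$ and $M\ge0$, then $\mc R_{1/2}$ is of type $(\frac12,2,r,(p_1,p_1),(\infty,r),M)$ and $\mc R_0$ is of type $(0,2,r,(p_1,p_1),(r,r),M)$.
\item \cite[Lemma~6.17]{AHLR26}. If $p_-<p_1\le p_2<v_+$ and $M\ge0$, then $\mc L_{1/2}$ is of type $(\frac12,2,2,(1,p_1),(p_2,p_2),M)$.
\end{enumerate}
All four operators are causal. For $0\le\theta\le1$, define
\[
\frac1{\rho_\theta}=\frac{1-\theta}{v_-}+\frac\theta{p_-},\qquad\sigma_\theta=-\frac{1-\theta}{v_-}-\frac\theta2.
\]

\begin{theorem}[Lions operators]\label{thm:lions}
Let $p,q\in(0,\infty]$ and $v_-<r<v_+$. Suppose that, for some $0\le\theta\le1$,
\[
\beta>\tfrac1q+\sigma_\theta+\tfrac n2[\min\{p,q\},\rho_\theta]_+.
\]
Then $\mc R_\kappa$ extends to a bounded operator from $T^{p,q,r}_\beta$ to $T^{p,q,r}_{\beta+\kappa}$ for $\kappa=0$ and $\kappa=\frac12$.
\end{theorem}

\begin{theorem}[Gradient of the Duhamel operator]\label{thm:duh}
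Let $p,q\in(0,\infty]$, $p_-<r<v_+$ and $\beta>\frac1q-1+\frac n2[\min\{p,q\},p_-]_+$. Then $\mc L_{1/2}$ extends to a bounded operator from $T^{p,q,r}_\beta$ to $T^{p,q,r}_{\beta+1/2}$.
\end{theorem}

\begin{remark}
The case $\theta=0$ of Theorem~\ref{thm:lions} is contained in \cite[Theorem~6.14]{AHLR26}. The case $\theta=1$ is the conjecture of \cite[Remark~6.16]{AHLR26}. It is known for $q=r=2$ by \cite[Theorem~5.1]{Hou25}, and that remark indicates that Hou's argument adapts to $p,q>1$. Theorem~\ref{thm:duh} was proved in \cite[Theorem~6.12]{AHLR26} under the additional hypothesis $r>\frac{(n+2)v_-}{n+2+v_-}$, whose removal is conjectured in \cite[Remark~6.20]{AHLR26}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lions}]
By (P3) and Proposition~\ref{prop:rapid}(b), the pair $(p_1,-1/p_1)$ is admissible for both operators when $v_-<p_1\le r$. We show that $(\rho,-\frac12)$ is admissible when $p_-<\rho\le r$. The theorem then follows from parts (c) and (a) of Proposition~\ref{prop:rapid}, with $p_1$ and $\rho$ close to $v_-$ and $p_-$, and from Proposition~\ref{prop:ext}.

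Fix $Q$ and $k\ge3$, and write $\ell=\ell(Q)$ and $s=4^{-k}\ell^2$. Let $F\in L^\infty_c$ vanish outside $(s/4,s)\times\R^n$, and put $u=\mc R_{1/2}F$. By (P3) and Theorem~\ref{thm:main}, $\|u\|_{\rho,\rho;\sigma+1/2}\lesssim\|F\|_{\rho,\rho;\sigma}$ for some large $\sigma$. Restrict $u$ to the layer $(s,4s)\times\R^n$. All cubes involved now have comparable side lengths, so we may replace $\sigma$ by $-\frac12$. Since $\rho\le r$, we get
\[
\Bigl(\fint_s^{4s}\|u(\tau)\|_\rho^\rho\dd\tau\Bigr)^{1/\rho}\le\|u\ind_{(s,4s)\times\R^n}\|_{\rho,\rho;0}\lesssim\|F\|_{\rho,\rho;-1/2}.
\]
Choose $\tau\in(s,4s)$ with $\|u(\tau)\|_\rho\lesssim\|F\|_{\rho,\rho;-1/2}$, and note that $\tau\le\ell^2/16$. As $F$ vanishes after time $s$, we have $u(t)=\Gamma(t,\tau)u(\tau)$ for $t>\tau$. By (P1),
\[
\|u(t)\|_r\lesssim\ell^{-n[\rho,r]}\|F\|_{\rho,\rho;-1/2},\qquad\ell^2/8<t<2\ell^2.
\]
Integrating in $t$ and applying (P2) with $Z=\Wh Q$, we obtain
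\[
W_Q(u)+\ell\,W_Q(\nabla_xu)\lesssim|Q|^{-1/\rho}\|F\|_{\rho,\rho;-1/2}.
\]
This is \eqref{eq:adm} for the pair $(\rho,-\frac12)$, both for $\mc R_{1/2}$ and for $\mc R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duh}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:ext}, it is enough to show that $\mc L_{1/2}$ is of type $(\frac12,2,r,(1,p_1),(r,r),M)$ for $p_-<p_1\le r$ and $M\ge0$. Conditions \ref{c2} and \ref{c3} do not involve the local exponent, so they follow from (P4) with $p_2=r$. We check \ref{c1} and \ref{c4}.

Let $g\in L^2\cap L^{p_1}$ vanish outside $E_x$, and let $h>0$. Cover $F_x$ by cubes of a grid of side length $\sqrt h$. Apply (P2) on the product of $(s+h,s+2h)$ with each of them, add the $r$-th powers, and use (P1). With a smaller $\delta>0$, this gives
\[
\int_{s+h}^{s+2h}\|\ind_{F_x}\nabla_x\Gamma(t,s)g\|_r^r\dd t\lesssim h\Bigl(h^{-\frac12-\frac n2[p_1,r]}e^{-\delta d_x^2/h}\|g\|_{p_1}\Bigr)^r.
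\]
For $f\in L^\infty_c$ vanishing outside $\bs E$, put $K_hf(t)=\int_{h<t-s\le2h}\nabla_x\Gamma(t,s)f(s)\dd s$. By H\"older's inequality in $s$ and Fubini's theorem,
\[
\|\ind_{\bs F}K_hf\|_{L^r}\lesssim h^{\frac12-\frac n2[p_1,r]}e^{-\delta d_x^2/h}\|f\|_{L^r_tL^{p_1}_x}.
\]
On $\bs F$, the function $\mc L_{1/2}f$ is the sum of the $K_hf$ over $h=2^{-i}D_t$, $i\ge1$. Differentiation under the integral is justified here by the energy estimate $\|\nabla_x\Gamma(\cdot,s)g\|_{L^2((s,\infty)\times\R^n)}\lesssim\|g\|_2$.

In configuration \ref{c1} we use the estimate with $p_1=r$, and the sum of the constants is $\lesssim D_t^{1/2}\lesssim(\inf E_t)^{1/2}$. In configuration \ref{c4} we have $h\le D_t\lesssim d_x^2$, so each constant is $\lesssim d_x^{1-n[p_1,r]}(h/d_x^2)^N$, where $N=M+[1,r]>0$. Their sum is $\lesssim d_x^{1-n[p_1,r]}(D_t/d_x^2)^N$, as required.
\end{proof}

\section{Almost diagonal operators on sequence spaces}\label{sec:ad}

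We end with an application of Lemma~\ref{lem:rep} to the sequence spaces $\dot f^s_{p,q}$. Here $\D$ is the standard dyadic system, which is harmless because that lemma involves only the subcubes of one unit cube. The norm of $(t_Q)$ in $\dot f^s_{p,q}$ is $\|(\ell(Q)^{-s-n/2}|t_Q|)_Q\|_{p,q}$. Let $x_Q$ be the lower corner of $Q$. A matrix is \emph{$(D,E,F)$-almost diagonal} if its entries are bounded by a multiple of
\[
b_{Q,P}=\Bigl(1+\frac{|x_Q-x_P|}{\max\{\ell(Q),\ell(P)\}}\Bigr)^{-D}\cdot\begin{cases}(\ell(Q)/\ell(P))^E&\text{if }\ell(Q)\le\ell(P),\\(\ell(P)/\ell(Q))^F&\text{if }\ell(Q)>\ell(P).\end{cases}
\]
Frazier and Jawerth \cite{FJ90} proved that all such matrices are bounded on $\dot f^s_{p,q}$ if
\begin{equation}\label{eq:FJ}
D>J,\qquad E>\tfrac n2+s,\qquad F>J-\tfrac n2-s,\qquad\text{where }J=\frac n{\min\{1,p,q\}}.
\end{equation}
Bu, Hyt\"onen, Yang and Yuan \cite{BHYY23} showed that \eqref{eq:FJ} is necessary when $q\ge\min\{1,p\}$. The other case is recorded as open in \cite{BCHYY26}.

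\begin{theorem}\label{thm:ad}
Let $s\in\R$, $p\in(0,\infty]$ and $0<q<\min\{1,p\}$. If the matrix $(b_{Q,P})$ is bounded on $\dot f^s_{p,q}$, then \eqref{eq:FJ} holds.
\end{theorem}

\begin{proof}
The matrix $\tilde B$ with entries $\tilde b_{Q,P}=b_{Q,P}(\ell(P)/\ell(Q))^{s+n/2}$ is bounded for $\|\cdot\|_{p,q}$, say with norm $C$. Its entries are non-negative, and they are unchanged when $Q$ and $P$ are translated and dilated together. Let $Q_0=[0,1)^n$, $P=[0,2^{-h})^n$ and $H=2h+1$. Let $\xi$ be the unit sequence at $P$, and let $\eta$ be the restriction of $\tilde B\xi$ to $\bigcup_{k<H}\D_k(Q_0)$. Then $\tilde B\xi^{[L]}\ge\eta^{[L]}$ for all $L$. Lemma~\ref{lem:rep} gives $\|\eta\|_{q,q}\le C\|\xi\|_{q,q}$, that is,
\[
\sum_{k<H}\sum_{Q\in\D_k(Q_0)}\frac{|Q|}{|P|}\,\tilde b_{Q,P}^{\,q}\le C^q.
\]
Keep in turn the cubes of the same size as $P$, the descendants of $P$, and its ancestors. We find that
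\[
\sum_{i\in\{0,\dots,2^h-1\}^n}(1+|i|)^{-Dq},\qquad\sum_{k=1}^h2^{-kq(E-s-n/2)},\qquad\sum_{k=1}^h2^{kn-kq(F+s+n/2)}
\]
are bounded independently of $h$. Since $J=n/q$, these are the three conditions in \eqref{eq:FJ}.
\end{proof}

\begin{thebibliography}{BCHYY26}

\bibitem[AH25]{AH25} P.~Auscher and H.~Hou, \emph{On well-posedness and maximal regularity for parabolic Cauchy problems on weighted tent spaces}, arXiv:2311.04844.

\bibitem[AHLR26]{AHLR26} P.~Auscher, H.~Hou, E.~Lorist and A.~Ros\'en, \emph{Form domination and tent space estimates for operators on the half-space}, arXiv:2609.29712.

\bibitem[AKMP12]{AKMP12} P.~Auscher, C.~Kriegler, S.~Monniaux and P.~Portal, \emph{Singular integral operators on tent spaces}, J. Evol. Equ. \textbf{12} (2012), 741--765.

\bibitem[BCHYY26]{BCHYY26} F.~Bu, Y.~Chen, T.~Hyt\"onen, D.~Yang and W.~Yuan, \emph{Real-variable theory of matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces}, arXiv:2603.25137.

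\bibitem[BHYY23]{BHYY23} F.~Bu, T.~Hyt\"onen, D.~Yang and W.~Yuan, \emph{Matrix-weighted Besov-type and Triebel--Lizorkin-type spaces II: Sharp boundedness of almost diagonal operators}, arXiv:2312.13548.

\bibitem[Bur73]{Bur73} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[CS06]{CS06} M.~Christ and A.~Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. \textbf{93} (2006), 447--473.

\bibitem[CMS85]{CMS85} R.~R. Coifman, Y.~Meyer and E.~M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem[Dav70]{Dav70} B.~Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970), 187--190.

\bibitem[FJ90]{FJ90} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

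\bibitem[Haa26]{Haa26} L.~Haardt, \emph{A coherent theory of tent spaces and homogeneous Triebel--Lizorkin spaces}, arXiv:2602.20305.

\bibitem[Hou25]{Hou25} H.~Hou, \emph{On well-posedness for non-autonomous parabolic Cauchy problems with rough initial data}, arXiv:2505.09387.

\bibitem[Hua16]{Hua16} Y.~Huang, \emph{Weighted tent spaces with Whitney averages: factorization, interpolation and duality}, Math. Z. \textbf{282} (2016), 913--933.

\bibitem[PRS11]{PRS11} M.~Pramanik, K.~M. Rogers and A.~Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. \textbf{202} (2011), 1--15.

\bibitem[Ros70]{Ros70} H.~P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\end{thebibliography}
\end{document}
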